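# The Complexity of Recognizing Graphs with a Curved Adjacency Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many graph classes are defined by giving each vertex an object with a fixed number of real parameters and deciding adjacency by polynomial inequalities. We prove that recognizing such a class is complete for the existential theory of the reals whenever the boundary between adjacent and non-adjacent pairs is curved somewhere, provided that no parameter is redundant. The boundary has no curvature only if it is locally of the form $f(x)=g(y)$, as it is for interval graphs. Previously, hardness was proved for one kind of object at a time. Our theorem covers, for example, all semialgebraic families of convex bodies that are closed under translation, except families of polytopes with finitely many facet directions.

We also show that each of these classes contains graphs that have no representation with polynomially many bits.

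## 1 Introduction

Some geometric representations of graphs are governed by combinatorics. Interval graphs can be recognized in linear time [6]. Intersection graphs of translates of a rational convex polygon have representations with polynomially many bits, so their recognition is in NP [20].

Other representations are as hard to find as solutions of polynomial systems. This is true of segments [15] and of disks [17]. Lubiw, Miltzow and Mondal [16] showed that it is true even of planar straight-line drawings in a polygonal region. They point to two symptoms of this kind of intractability: completeness for the class $\exists\mathbb R$, and coordinates that cannot be written down efficiently. Each result of this kind rests on gadgets made for the objects at hand. This leaves open which property of a geometric representation is responsible.

In this paper we identify such a property. Fix an object $x$, and consider the objects $y$ that are on the verge of becoming adjacent to it. Each $y$ forms a wall through $x$ in the parameter space. If this wall turns as $y$ varies, then both symptoms appear. We give some background before stating the results.

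**Existential Theory of the Reals.** The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It lies between NP and PSPACE; see [25] for a survey. Our source of hardness is the theorem of Mnëv [19] and Shor [26]: it is $\exists\mathbb R$-complete to decide whether a *simple order type* is realizable. This asks for $n$ points in the plane such that every triple has a prescribed nonzero orientation.

**Geometric Graph Recognition.** Besides segments and disks, recognition is known to be $\exists\mathbb R$-complete for ellipses [24], unit balls and dot product graphs [14], rays [7], and unit segments and polylines [13]. Hoffmann, Miltzow, Weber and Wulf [13] observe that the hard cases involve curvature or rotation. They conjecture hardness for the rotated and translated copies of any planar convex body, and suggest the same for translates of a body with curvature. Bertschinger et al. [4] state a similar expectation. They prove a version for hypergraphs defined by points and translates of a convex set, under smoothness and separability conditions.

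We know of two results of comparable generality. Miltzow and Schmiermann [18] prove that curved constraints make continuous constraint satisfaction $\exists\mathbb R$-complete, but they assume that exact addition is available. Sauermann [23] determines the growth rate of every algebraically defined graph class without redundant parameters. We work in essentially her setting.

### 1.1 Our Contributions

A *model* $(U,E)$ consists of a semialgebraic set $U$ of *objects* and a symmetric semialgebraic relation $E\subseteq U\times U$, called *adjacency*. We write $N(x)$ for the set of objects adjacent to $x$. The model is fixed in the following problem.

> **Recognition**$(U,E)$
>
> **Input:** A graph $G$.
>
> **Question:** Does $G$ have a *representation*, that is, an assignment of objects to vertices such that two distinct vertices are joined by an edge exactly when their objects are adjacent?

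Our results hold whether or not the assignment must be injective.

A model is *smooth* if $U$ is a Nash manifold, that is, a semialgebraic analytic manifold such as an open semialgebraic subset of $\mathbb R^d$. Objects $x,x'$ are *twins* if the symmetric difference of $N(x)$ and $N(x')$ has empty interior. A smooth model is *irredundant* if almost every object has only finitely many twins. This is a weak form of Sauermann's hypothesis, and it says that every parameter matters.

A pair $(x,y)$ is a *wall point* if there is a Nash function $F$ near it, with $F(x,y)=0$, $F_x\ne0$ and $F_y\neq0$, such that nearby pairs are adjacent where $F>0$ and non-adjacent where $F<0$. The wall point is *curved* if
$$\operatorname{rank}\begin{pmatrix}0&F_y\\F_x&F_{xy}\end{pmatrix}\ge3 .$$
Equivalently, the line spanned by $F_x$ turns to first order when $x$ is fixed and $y$ moves suitably along the wall. This is a weak form of the rotational curvature condition of harmonic analysis [22].

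If no nearby wall point is curved, then all nearby walls through $x$ are tangent at $x$. The walls are then the leaves of a single foliation, so $F=0$ is locally an equation $f(x)=g(y)$.

We call a model *curved* if it is smooth and irredundant and has a curved wall point. Our main result is the following.

**Theorem 1.** *For every curved model defined with algebraic coefficients,* Recognition *is $\exists\mathbb R$-complete.*

Thus, unless $\mathrm{NP}=\exists\mathbb R$, an irredundant class can be recognized in NP only if each of its walls locally compares a number computed from one object with a number computed from the other. Disks, unit balls, segments and polylines are all curved models.

We prove a stronger statement. A semialgebraic set has *complexity* at most $t$ if it is described by at most $t$ polynomials of degree at most $t$ in at most $t$ variables, with arbitrary real coefficients.

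**Theorem 2.** *Let $(U,E)$ be a curved model of dimension $d$, and fix $t$. From a simple order type one can compute in polynomial time a graph $G$ with the following properties.*

1. *If the order type is realizable, then $G$ has an injective representation in $(U,E)$.*
2. *Otherwise $G$ has no representation in any model of dimension at most $d$ and complexity at most $t$.*

For instance, it is $\exists\mathbb R$-hard to distinguish disk graphs from graphs that no three-parameter family of complexity at most $t$ can represent.

The hypotheses are easy to check, as we illustrate with convex bodies. A *translation-closed family* consists of the sets $v+K_p$, where $v\in\mathbb R^n$ and $p$ ranges over a Nash manifold, possibly a single point. The $K_p$ are compact convex sets with nonempty interior. We assume that they depend continuously and semialgebraically on $p$, with algebraic coefficients, and that each body is a translate of $K_p$ for only finitely many $p$.

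**Theorem 3.** *For every translation-closed family, either all its bodies are polytopes with facet normals from one finite set, or recognizing its intersection graphs is $\exists\mathbb R$-complete.*

For every $n\ge2$ this gives hardness for balls, ellipsoids, simplices and rotated unit cubes. It also proves the conjecture of Hoffmann et al., and the hardness that they suggest for translates, for semialgebraic bodies with algebraic coefficients.

Our last result extends the exponential lower bounds known for segments and disks [15, 17].

**Theorem 4.** *For every curved model defined with algebraic coefficients there are $\varepsilon>0$ and infinitely many representable graphs with the following property. If the graph has $N$ vertices, then every representation has a coordinate that is irrational or needs at least $2^{N^\varepsilon}$ bits.*

The reduction passes through the following systems of inequalities.

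**Definition 1.** A *product system* has variables $\xi_1,\xi_2,\dots$. Its *literals* are $\xi_i$ and $1-\xi_i$. A *constraint* states that a product of two or three factors exceeds $1$. Each factor is a literal or the inverse of a literal, and the factors involve distinct variables. Every variable occurs in at most three constraints, and two constraints share at most one variable. The system comes with a rational *reference point* $\xi^\circ$, with coordinates in $(0,1)$, at which every product equals $1$. A *solution* satisfies all constraints and makes all occurring literals positive.

**Theorem 5.** *From a simple order type one can compute in polynomial time a product system with the following properties. Every solution includes the coordinates of a realization. If the order type is realizable, then there are solutions arbitrarily close to $\xi^\circ$.*

The proof is in Appendix A.

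The difficulty in Theorem 2 is that we know nothing about the geometry of an arbitrary representation. We therefore do not try to make it rigid. We encode each variable as a cross-ratio of tangent directions, and use Ramsey theory to find a place in the representation where all these cross-ratios can be read consistently.

Several ingredients have precedents. Cross-ratios encode variables in [19, 26]. Line arrangements are squeezed into a small neighborhood in [4, 14, 17], and variables are confined to a small range in [1, 18]. Objects are located by grids of other objects in [23]. Confining vertices to curves and joining them by inequality gadgets is the method of [16]. Recovering arithmetic from derivatives of definable curves is an idea from model theory [21].

## 2 Convex Bodies

*Proof of Theorem 3, assuming Theorem 1.* We first show that the model is irredundant. Suppose that a body $K$ is not contained in a body $K'$. Some open halfspace avoids $K'$ and contains an interior point $q$ of $K$. Any body has a translate that lies in this halfspace and has $q$ in its interior. That translate and all nearby bodies meet $K$ and avoid $K'$. So twins describe the same body.

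Now suppose that no wall point is curved. The bodies $v+K_p$ and $v'+K_{p'}$ meet exactly when $v'-v\in K_p-K_{p'}$. By stratification and Sard's theorem, there is a dense open semialgebraic subset of the hypersurface $v'-v\in\partial(K_p-K_{p'})$ that consists of wall points. At these points the $v$-part of $F_x$ is a normal of $K_p-K_{p'}$.

Fix $x=(0,p)$ with $p$ generic. The line spanned by $F_x$ is locally constant on the semialgebraic set of such wall points $(x,y)$, so it takes finitely many values. Hence, for almost all $p'$, a dense set of boundary points of $K_p-K_{p'}$ has normals in one finite symmetric set $\mathcal N$. Then $K_p-K_{p'}$ is a polytope with facet normals in $\mathcal N$, and so is its Minkowski summand $-K_{p'}$. By continuity this holds for all $p'$. ∎

Theorem 1 is not limited to intersection graphs. Consider circles in $\mathbb R^3$, adjacent when they are linked. This model is irredundant [23]. Two circles that meet in one point with independent tangents form a wall point, and the translation part of $F_x$ is their common normal. This normal turns when we rotate one circle about the common point. So recognizing linking graphs of circles is $\exists\mathbb R$-complete.

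## 3 ∃ℝ-completeness

The existence of a representation is an existential sentence of polynomial size, so Recognition lies in $\exists\mathbb R$. Theorem 1 therefore follows from Theorem 2, which we now prove.

The word *bounded* means bounded in terms of $t$ and $d$. We use the following known facts.

- **(F1)** Quantifier elimination and partition into Nash manifolds work uniformly in parameters, and so preserve bounded complexity. The relative boundary of a semialgebraic subset of $Z$ has smaller dimension than $Z$ [5, 8].
- **(F2)** In $\mathbb R^t$, any $m$ sets of bounded complexity cut a set of bounded complexity into $O(m^t)$ connected pieces. If each axis of $\mathbb R^k$ carries $K$ disjoint intervals, then a set of bounded complexity and dimension less than $k$ meets $O(K^{k-1})$ of the $K^k$ product boxes [2, 3].
- **(F3)** For fixed $r$ and $K$, every subset of $[M]^r$ of density at least $1/m$ contains a product of $r$ sets of size $K$, once $M$ exceeds a suitable polynomial in $m$ [10].
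- **(F4)** For fixed $r$ and $K$ and large $M$, every injection $[M]^r\to\mathbb R$ is lexicographically monotone on some product of $r$ sets of size $K$, after permuting the coordinates and reversing some of them [11].

Take the product system of Theorem 5. We build a configuration of points and lines in the plane, and then transfer it to the model. We describe the configuration for a solution $\xi$ close to $\xi^\circ$. We will see that its combinatorics can be computed without knowing whether such a solution exists.

**Encoding Variables.** We identify a line with a nonzero linear form that is constant along it. For linear forms $a,b,f,g$ on a plane, let
$$\operatorname{cr}(a,b;f,g)=\frac{[a,g]\,[b,f]}{[a,f]\,[b,g]},$$
where brackets denote determinants. This number is unchanged when a form is rescaled. Swapping $f$ and $g$ inverts it, and $\operatorname{cr}(a,g;f,b)=1-\operatorname{cr}(a,b;f,g)$. If $f=f_aa+f_bb$ and $g=g_aa+g_bb$, then it equals $f_ag_b/(f_bg_a)$.

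The variable $\xi_i$ gets a *variable point* $p_i$ and four lines through it, with slopes
$$3i,\qquad 3i+\frac{2-2\xi_i}{2-\xi_i},\qquad 3i+1,\qquad 3i+2 .$$
Their cross-ratio in this order is $\xi_i$. By the two rules above, each of $\xi_i^{\pm1}$ and $(1-\xi_i)^{\pm1}$ is their cross-ratio in some order.

**Constraint gadget.** Consider a constraint $c$ with $k$ factors. Call its variable points $p_1,\dots,p_k$, with indices modulo $k$, and write its $j$-th factor as $\operatorname{cr}(a_j,b_j;f_j,g_j)$. The factor is positive. So we can choose the signs of the forms, for this constraint, such that $f_j$ and $g_j$ both have a positive $a_j$-coefficient and a negative $b_j$-coefficient.

We add the *link point* $q_j$ where $b_j$ meets $a_{j+1}$. Through it we add the line
$$\ell_j=\mu_jb_j-a_{j+1},\qquad \mu_j>0 .$$

The lines $a_1,b_1,\dots,a_k,b_k$ are the *ports* of $c$, and we also call them $u_1,\dots,u_{2k}$. Each of $f_j,g_j,\ell_j$ has the form $Au_r-Bu_{r+1}$ with $A,B>0$. We call $A/B$ its *gain*. Let $H_f$ be the product of the gains of all $f_j$ and $\ell_j$. Define $H_g$ in the same way with $g_j$ in place of $f_j$. Then $H_f/H_g$ is the product in $c$.

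We give $\mu_1,\dots,\mu_{k-1}$ a common integer value and choose $\mu_k$ so that $H_fH_g=1$. Then $c$ holds exactly when
$$H_f>1>H_g .$$
We choose the integer so that, at $\xi^\circ$, all lines built so far are non-vertical and have distinct slopes. Only linearly many integers fail.

These points and lines form the *framework*. We place the variable points so that, at $\xi^\circ$, there are no unintended incidences and no two points have the same abscissa. To see that this is possible, let $\nu$ be a nonzero linear form. Consider a link point on a line $w$ through $p_i$ and a line $w'$ through $p_j$. If $\nu=\lambda w+\lambda'w'$, then the value of $\nu$ at this point is $\lambda w(p_i)+\lambda'w'(p_j)$.

No two link points lie on the same pair of lines, since two constraints share at most one variable. So $\nu$ takes the same value at two points for all placements only if $\nu$ is the form of a line that contains both by construction. We must therefore avoid polynomially many hyperplanes in the space of placements. A point of the moment curve with a polynomially bounded integer parameter does so.

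**Motions.** Give velocities to the ports of $c$, where the velocity of a line is the rate of change of its form. This determines the velocities of $p_1,\dots,p_k$. All other variable points stay fixed, all lines keep their slopes, and all incidences are preserved. We use $2k+2$ motions.

- In $e_r$, the port $u_r$ has velocity $1$ and the other ports have velocity $0$.
- In $\tau^+$, all ports and all $f_j,\ell_j$ have positive velocity. Start with velocity $1$ at $u_1$. To pass from one port to the next, multiply by the gain of the $f_j$ or $\ell_j$ between them and divide by $H_f^{1/(2k)}$. This closes up, and the signs are right because $H_f>1$.
- In $\tau^-$, all ports have positive velocity and all $g_j,\ell_j$ have negative velocity. It is defined in the same way, using $H_g<1$.

The signs of the velocities of all lines, and of the abscissae of all points, are the same for all solutions near $\xi^\circ$, and we can compute them.

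Indeed, under $e_r$ each moving point slides along a line of the framework, which is not vertical. As $\xi\to\xi^\circ$, the motion $\tau^+$ tends to a motion in which $p_j$ slides along $f_j$ and $q_j$ slides along $\ell_j$, both with nonzero speed. This determines the remaining signs in the gadget, and $\tau^-$ is similar. Finally, a link point of another constraint is the intersection of two ports, at most one of which moves. Its signs follow from the sign of that port.

**Copies.** Let $J$ and $M$ be parameters. For each constraint we list its motions $J$ times in a row, and call these repetitions *rounds*. We concatenate the lists of all constraints into a list $D$, whose entries we call *steps*.

Choose small times $\varepsilon_\delta>0$, for $\delta\in D$, that decrease very rapidly along the list. For $\kappa\in[M]^D$, perform each step $\delta$ for time $\kappa_\delta\varepsilon_\delta$. Let $P(\kappa)$ and $w(\kappa)$ be the resulting *copies* of a point $P$ and a line $w$. Finally, lower all lines slightly.

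A copy depends only on the $O(J)$ steps that move its point or line. So there are polynomially many copies if $J$ is constant and $M$ is polynomial.

The copies of $w$ are ordered from bottom to top by a lexicographic order $\preceq$. The first step that moves $w$ and in which $\kappa$ and $\kappa'$ differ decides the comparison, according to the sign of the velocity. If $P$ lies on $w$ in the framework, then
$$P(\kappa)\text{ is above }w(\kappa')\iff w(\kappa')\preceq w(\kappa). \tag{1}$$
All other above–below relations are as at $\xi^\circ$. The abscissae of the copies of $P$ are also ordered lexicographically. These relations use only the signs computed above, so they are defined even if the system has no solution.

The next lemma is the core of the proof. It says that these relations enforce the product system in any geometry of the right dimension. We prove it in Appendix B.

**Lemma 1.** *For every $t$ there are a constant $J$ and a polynomial $M$, in the size of the product system, such that the following holds. Assign the copies of the points to elements of a set $X$ of dimension at most $2$. Assign the copies of each line $w$ to elements of a set $Y_w$ of dimension at most $1$. Suppose that these sets and a relation $E$ have complexity at most $t$, and that (1) holds with "above" replaced by $E$. Then the product system has a solution.*

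**Pin gadget.** We need a way to force vertices into sets of small dimension. Let $\mathcal P$ and $\mathcal Q$ be disjoint sets of vertices with prescribed adjacencies between them. To *clone* $\mathcal P$, replace each $p\in\mathcal P$ by *clones* $p^0,\dots,p^L$ with the same neighbors in $\mathcal Q$. Then add *pins* $\pi^1,\dots,\pi^L$, where $p^i$ is adjacent to $\pi^j$ exactly when $i\ge j$.

**Lemma 2.** *For every $t$ there is a polynomial $L$ in $|\mathcal P|+|\mathcal Q|$ such that the following holds. Suppose that these adjacencies are represented in a model of complexity at most $t$, with all clones in a set $Z$ of complexity at most $t$. Then, without moving $\mathcal Q$, we can represent $\mathcal P$ with its prescribed adjacencies to $\mathcal Q$ in a set $Z'\subseteq Z$ of bounded complexity and smaller dimension.*

*Proof.* By (F2), the sets $N(q)$ with $q\in\mathcal Q$ cut $Z$ into at most $R$ connected pieces, where $R$ is polynomial in $|\mathcal Q|$. Call $j$ *bad* for $p$ if no piece contains both a clone $p^i$ with $i<j$ and a clone $p^{i'}$ with $i'\ge j$. The bad indices split the clones of $p$ into blocks that use disjoint sets of pieces. So fewer than $R$ indices are bad for $p$.

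For $L=|\mathcal P|R$, some $j$ is bad for no $p$. Let $Z'$ be the boundary of $N(\pi^j)\cap Z$ relative to $Z$. It has smaller dimension by (F1). For each $p$, some piece containing clones of $p$ meets both $N(\pi^j)$ and its complement. This piece is connected, so it meets $Z'$. Place $p$ there. ∎

We first apply this gadget inside the plane, with "above" as adjacency. For each line $w$ of the framework, of slope $s$, we clone the set of its copies. The $i$-th clone of a copy is obtained by tilting it to slope $s-i\eta$, for a tiny $\eta>0$. The $j$-th pin is a point very far to the right, in the direction of slope $s-(j-\tfrac12)\eta$. A pin is above a line exactly when the line has smaller slope than the pin's direction. Since the framework has distinct slopes, all these relations are known. A last perturbation breaks ties among abscissae and among slopes in a fixed way.

The outcome is a *pattern* $\Pi$. It consists of a set of points, a set of lines, an above–below relation between them, and a linear order on each set. A pattern is *realizable* if actual points and lines have this relation, with abscissae and slopes increasing in the given orders. We can compute $\Pi$ in polynomial time, and it is realizable if the order type is.

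**Putting it all together.** View $\Pi$ as a bipartite graph in which "above" means adjacent. Clone the set of all points $d-2$ times in succession, and then clone the set of all lines $d-2$ times. Each time, $\mathcal Q$ consists of the other vertices whose adjacency to $\mathcal P$ has been prescribed.

Many pairs still have no prescribed adjacency, for example two clones of points. The next lemma fills them in. It is the only place where the curved model is used, and we prove it in Appendix C.

**Lemma 3.** *Fix a curved model of dimension $d$. Given a pattern cloned as above, one can decide the remaining adjacencies in polynomial time so that, if the pattern is realizable, the resulting graph has an injective representation in the model.*

Let $G$ be this graph. Part 1 of Theorem 2 is now immediate.

For part 2, suppose that $G$ is represented in a model of dimension at most $d$ and complexity at most $t$. We undo the clonings in reverse order using Lemma 2. After $d-2$ applications, the lines of $\Pi$ lie in a set of dimension at most $2$. After $d-2$ more, so do the points of $\Pi$. One further application for each line $w$ of the framework puts the copies of $w$ in a set $Y_w$ of dimension at most $1$.

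Each of these sets arises from a bounded number of applications of Lemma 2. So all have complexity at most some $t'$ that depends only on $t$ and $d$. We choose $J$, $M$ and the numbers of clones according to $t'$. There are boundedly many stages of cloning, so $G$ has polynomial size.

By Lemma 1 the product system has a solution. By Theorem 5 the order type is realizable. ∎

## 4 Vertex Coordinates

Goodman, Pollack and Sturmfels [12] found realizable simple order types on $n$ points with the following property. In every realization, the ratio of the largest to the smallest triangle area is at least $2^{2^{cn}}$, for a constant $c>0$. We show that our reduction preserves this obstacle.

*Proof of Theorem 4.* Apply Theorem 2 to such an order type, with $t$ the complexity of the model. Consider a rational representation of $G$ with at most $b$ bits per coordinate.

Call a real number *derived* if it is defined by a first-order formula of bounded length whose parameters are boundedly many of these coordinates. By quantifier elimination, a derived number is a root of a nonzero integer polynomial of bounded degree with $O(b)$-bit coefficients. So a nonzero derived number has absolute value between $2^{-O(b)}$ and $2^{O(b)}$.

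All choices in the proof of part 2 can be made with derived numbers. In Lemma 2, the set $Z'$ is defined from $Z$ and one pin. The new position of $p$ may be any point of $Z'$ with the right adjacencies, and we take a sample point of a cylindrical algebraic decomposition [2]. In fixed dimension, each sample point is defined from boundedly many of the input polynomials, so it is derived.

In the proof of Lemma 1, the embeddings of the sets $Y_w$ and the partitions into sheets can be chosen uniformly in the parameters, by (F1). Each value $\xi_i(\kappa)$ is defined from these and from the position of one vertex.

Thus the order type has a realization with derived coordinates. Its triangle areas are nonzero derived numbers, so $b=\Omega(2^{cn})$. Since $G$ has $n^{O(1)}$ vertices, the theorem follows. ∎

## 5 Conclusion and Open Questions

For semialgebraic graph classes without redundant parameters, a single curved wall point forces both $\exists\mathbb R$-completeness and large coordinates. The following questions remain.

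**1.** We have not classified the models without curved wall points. Their walls are equations $f(x)=g(y)$, but the functions occurring in different walls may satisfy nonlinear relations. For which of these models is recognition in NP?

**2.** Can irredundancy be dropped from Theorem 1? We use it to match the number of pins with the dimension of the model. Likewise, does Theorem 2 hold without the bound on the dimension in part 2?

**3.** In straight-line drawing problems such as the one in [16], a constraint involves three or four vertices. Is there a similar criterion for relations of higher arity?

## References

1. M. Abrahamsen, T. Miltzow, N. Seiferth. Framework for ∃ℝ-completeness of two-dimensional packing problems. FOCS 2020.
2. S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
3. S. Basu, R. Pollack, M.-F. Roy. On the number of cells defined by a family of polynomials on a variety. *Mathematika* 43, 1996.
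4. D. Bertschinger, N. El Maalouly, L. Kleist, T. Miltzow, S. Weber. The complexity of recognizing geometric hypergraphs. *Innovations in Graph Theory* 2, 2025.
5. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
6. K. Booth, G. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *J. Comput. Syst. Sci.* 13, 1976.
7. J. Cardinal, S. Felsner, T. Miltzow, C. Tompkins, B. Vogtenhuber. Intersection graphs of rays and grounded segments. *J. Graph Algorithms Appl.* 22, 2018.
8. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
9. M. Bucić, B. Sudakov, T. Tran. Erdős–Szekeres theorem for multidimensional arrays. arXiv:1910.13318.
10. P. Erdős. On extremal problems of graphs and generalized graphs. *Israel J. Math.* 2, 1964.
11. P. Fishburn, R. Graham. Lexicographic Ramsey numbers. *J. Combin. Theory Ser. A* 62, 1993. See also [9].
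12. J. Goodman, R. Pollack, B. Sturmfels. The intrinsic spread of a configuration in $\mathbb R^d$. *J. Amer. Math. Soc.* 3, 1990.
13. M. Hoffmann, T. Miltzow, S. Weber, L. Wulf. Recognition of unit segment and polyline graphs is ∃ℝ-complete. arXiv:2401.02172.
14. R. Kang, T. Müller. Sphere and dot product representations of graphs. *Discrete Comput. Geom.* 47, 2012.
15. J. Kratochvíl, J. Matoušek. Intersection graphs of segments. *J. Combin. Theory Ser. B* 62, 1994.
16. A. Lubiw, T. Miltzow, D. Mondal. The complexity of drawing a graph in a polygonal region. GD 2018. arXiv:1802.06699.
17. C. McDiarmid, T. Müller. Integer realizations of disk and segment graphs. *J. Combin. Theory Ser. B* 103, 2013.
18. T. Miltzow, R. Schmiermann. On classifying continuous constraint satisfaction problems. FOCS 2021.
19. N. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. *Lecture Notes in Math.* 1346, 1988.
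20. T. Müller, E. J. van Leeuwen, J. van Leeuwen. Integer representations of convex polygon intersection graphs. *SIAM J. Discrete Math.* 27, 2013.
21. Y. Peterzil, S. Starchenko. A trichotomy theorem for o-minimal structures. *Proc. London Math. Soc.* 77, 1998.
22. D. H. Phong, E. M. Stein. Hilbert integrals, singular integrals, and Radon transforms I. *Acta Math.* 157, 1986.
23. L. Sauermann. On the speed of algebraically defined graph classes. *Adv. Math.* 380, 2021.
24. M. Schaefer. Complexity of some geometric and topological problems. GD 2009.
25. M. Schaefer, J. Cardinal, T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006.
26. P. Shor. Stretchability of pseudolines is NP-hard. In *Applied Geometry and Discrete Mathematics*, AMS, 1991.

## Appendix A. Product Systems Are ∃ℝ-hard

*Proof of Theorem 5.* Let $(\alpha_i,\beta_i)$ be the unknown points. Each triple gives an inequality of the form
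$$\alpha_i\beta_j+\alpha_j\beta_k+\alpha_k\beta_i>\alpha_j\beta_i+\alpha_k\beta_j+\alpha_i\beta_k .$$
By translating and scaling, any realization can be moved arbitrarily close to the point where all coordinates equal $1/2$.

Using fresh variables, we compute an upper bound for each right-hand side as follows.

- For each coordinate $\alpha$, and likewise $\beta$, introduce a chain $\alpha<\alpha'<\alpha''<\cdots$. Each occurrence on a right-hand side uses its own member of the chain, other than $\alpha$ itself.
- Bound a product of $u$ and $v$ by the constraint $uv<z$.
- Bound a sum of $u$ and $v$ by the constraints
$$v<w(1-u),\qquad w<w',\qquad 1-z<(1-u)(1-w') .$$
Since $1-u>0$, these give $1-z<(1-u)(1-w)<1-u-v$. Hence $u+v<z$.

Reversing all these inequalities gives a lower bound for each left-hand side. We finally require the lower bound to exceed the upper bound. Every constraint has the required form. Each variable occurs at most three times, and two constraints share at most one variable. Every solution satisfies the original inequalities.

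To define $\xi^\circ$, set all coordinates to $1/2$ and turn every inequality into an equation. All values lie in $\{1/4,1/3,1/2,3/4\}$. Given a realization close to this point, give each fresh variable a value slightly on the correct side of its bound. This is a solution close to $\xi^\circ$. ∎

## Appendix B. Additional Details for ∃ℝ-completeness: Extracting a Solution

*Proof of Lemma 1.* We define a candidate solution $\xi(\kappa)$ for each $\kappa\in[M]^D$. We then show that each constraint holds for most $\kappa$.

**From lines to intervals.** Fix a line $w$. The set $Y_w$ has a semialgebraic injection of bounded complexity into $(0,1)$, so we assume $Y_w\subseteq(0,1)$. For $x\in X$, let $N_w(x)$ be its set of neighbors in $Y_w$. This set has boundedly many boundary points in $\mathbb R$.

By (1), the copies of $w$ occupy distinct positions. These positions and the number $1$ delimit closed intervals, which we call *gaps*. There are as many gaps as copies. A set of copies *cuts* a gap if it contains exactly one of its endpoints.

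Form a square matrix whose rows are the nonempty initial segments $A$ of $\preceq$ and whose columns are the gaps. An entry is the difference of the indicator function $1_A$ at the two endpoints. If a combination of rows vanishes, then the same combination of the functions $1_A$ is constant. It vanishes at $1$, so it is zero, and the combination is trivial. Thus the matrix is nonsingular.

A nonzero term of its determinant matches each copy $w(\kappa)$ with its own gap $I_w(\kappa)$, which is cut by the initial segment ending at $w(\kappa)$. This matching has two properties.

- **(a)** If $P$ lies on $w$, then $I_w(\kappa)$ contains a boundary point of $N_w(P(\kappa))$.
- **(b)** There is a bounded $C$ such that, for every initial segment $A$, the left-to-right list of gaps alternates at most $C$ times between gaps matched to members of $A$ and gaps matched to non-members.

Property (a) follows from (1). For (b), a gap with both endpoints in $A$ is matched to a member of $A$, and a gap with no endpoint in $A$ is matched to a non-member. By (1), only boundedly many gaps are cut by $A$.

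**From points to surfaces.** A point $P$ of the framework lies on three or four lines. Let $S_P$ be the set of tuples $(z_w)$, indexed by these lines, for which there is an $x\in X$ such that every $z_w$ is a boundary point of $N_w(x)$. Each $x$ contributes finitely many tuples. So $S_P$ has dimension at most $2$, and it has bounded complexity. By (a), we can choose
$$z_P(\kappa)\in S_P\cap\prod_w I_w(\kappa).$$

By (F1), we can partition $S_P$ into boundedly many Nash manifolds, called *sheets*, with the following property. The projection of a sheet to any two coordinates either has an image of dimension at most $1$, or is a diffeomorphism onto an open set.

For a variable point $p_i$, let $\xi_i(\kappa)$ be the cross-ratio of the four coordinate forms on the tangent plane of the sheet at $z_{p_i}(\kappa)$. It is undefined if the sheet is not two-dimensional or the denominator vanishes.

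Say that $\kappa$ *fails* a constraint unless all its literals are defined and positive at $\xi(\kappa)$ and the constraint holds. Let $m$ be the number of constraints. It suffices to show that each constraint is failed by less than a $1/m$ fraction of all $\kappa$, for then some $\xi(\kappa)$ is a solution. Suppose that a constraint $c$ is failed by at least this fraction.

**A regular box.** Let $K$ be a sufficiently large bounded number, and put $J=3(15C+1)$. Fix the coordinates of $\kappa$ outside the steps of $c$ so that the failing fraction is still at least $1/m$. By (F3), for a suitable polynomial $M$, the failing set contains a product box of any desired constant side length.

We shrink this box in three ways.

1. Using (F3), we make each of the $2k$ points of the gadget use a single sheet.
2. Using (F4), we make the left-to-right order of the gaps $I_w(\kappa)$ lexicographically monotone, in the steps that move $w$, for each of the $5k$ lines of the gadget.
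3. We keep every second value of each coordinate. Distinct gaps of a line are then disjoint.

We relabel the remaining values of each coordinate as $1,\dots,K$.

For each line, the steps have the same order of significance for the gaps as for $\preceq$. Otherwise there are steps $\delta,\delta'$ such that $\delta$ is more significant for $\preceq$ and less significant for the gaps. Vary $\kappa_\delta$ over $\{1,2\}$ and $\kappa_{\delta'}$ over $[K]$. An initial segment separates the two values of $\kappa_\delta$, while their gaps alternate at least $K$ times. This contradicts (b).

Call a step that moves $w$ *reversed* for $w$ if it orders the gaps oppositely to $\preceq$. Along the list of these steps, the status switches at most $C$ times. To see this, start from the index with all coordinates equal to $2$. For each step, change that coordinate by one so that the gap moves to the right. The resulting gaps appear from left to right in order of increasing significance. Their copies precede the starting copy in $\preceq$ exactly for the reversed steps. Now apply (b).

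There are at most $15$ lines, so by the choice of $J$ there are three consecutive rounds in which no line switches. Call them the *coarse*, *middle* and *fine* round, and fix all other coordinates.

We now reflect the real axis of each line if necessary, which does not change cross-ratios. We may then assume the following for every step of these three rounds: increasing its coordinate moves $I_w(\kappa)$ to the right if $w$ has positive velocity, and to the left if $w$ has negative velocity. Here velocities refer to the signs of the forms chosen for $c$.

**A cell with constant signs.** Fix the coordinates of $\tau^+$ and $\tau^-$ in the coarse round. The step $e_r$ of that round moves the port $u_r$ and no other port. For each of its $K$ values, take the convex hull of all gaps $I_{u_r}(\kappa)$ with that value. This gives $K$ disjoint intervals for each port, and hence $K^{2k}$ boxes in $\mathbb R^{2k}$.

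Project the sheet of a point of the gadget to its two ports. The image meets all $K^2$ rectangles, so by (F2) it has dimension $2$. The sheet is therefore a graph over an open set. This gives Nash functions
$$\hat f_j(a_j,b_j),\qquad \hat g_j(a_j,b_j),\qquad \hat\ell_j(b_j,a_{j+1}),$$
where the ports now serve as coordinates on $\mathbb R^{2k}$. Define the gain of such a function $\Phi$ as $-\partial_1\Phi/\partial_2\Phi$. Define $\hat H_f$ and $\hat H_g$ as the products of gains corresponding to $H_f$ and $H_g$.

Consider the following subsets of $\mathbb R^{2k}$:

- the domains of these functions;
- the sets where one of their partial derivatives is positive, and those where it is negative;
- the sets where $\hat H_f>1$ and where $\hat H_g<1$.

There are boundedly many, each of bounded complexity. By (F1) and (F2), some box $B$ avoids all their boundaries. Each domain meets $B$ and so contains it. Each of the other conditions holds everywhere or nowhere on $B$. Fix the coarse round accordingly.

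**Reading the motions.** Let all fine coordinates of $\kappa$ equal $2$. Let $z(\kappa)\in B$ be the vector of midpoints of the gaps $I_{u_r}(\kappa)$. Let $w$ be one of $f_j,g_j,\ell_j$, with ports $u_r,u_{r+1}$, and let $P$ be its point.

The function $\hat w$ is weakly monotone in each variable on $B$. Change the fine coordinates of $e_r$ and $e_{r+1}$ by $\pm1$, according to the signs of its partial derivatives. This gives indices $\kappa^-$ and $\kappa^+$ such that $\hat w(z(\kappa))$ lies between the $w$-coordinates of $z_P(\kappa^-)$ and $z_P(\kappa^+)$. So $\hat w(z(\kappa))$ lies in the convex hull of the gaps $I_w(\kappa')$, where $\kappa'$ differs from $\kappa$ only in the fine round.

Middle steps are more significant than fine steps. Hence increasing a middle coordinate strictly increases $\hat w(z(\kappa))$ if $w$ has positive velocity, and strictly decreases it if $w$ has negative velocity. The coordinates of $z(\kappa)$ itself change with the signs of the port velocities, and do not change when the velocity is zero.

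Applied to the middle steps $e_r$, this shows that every $\hat w$ has $\partial_1\hat w>0>\partial_2\hat w$ on $B$.

Now apply it to the middle step $\tau^+$. Write $\Phi_1,\dots,\Phi_{2k}$ for $\hat f_1,\hat\ell_1,\dots,\hat f_k,\hat\ell_k$. We obtain $z,z'\in B$ with $z_r<z'_r$ and $\Phi_r(z)<\Phi_r(z')$ for all $r$. For $u_{r+1}\in[z_{r+1},z'_{r+1}]$ we have
$$\Phi_r(z_r,u_{r+1})\le\Phi_r(z)<\Phi_r(z'_r,u_{r+1}).$$
So the equation $\Phi_r(u_r,u_{r+1})=\Phi_r(z)$ determines $u_r\in[z_r,z'_r]$ as a smooth function of $u_{r+1}$. Its derivative is $1/\operatorname{gain}(\Phi_r)$.

Let $u_1$ run from $z_1$ to $z'_1$, and determine $u_{2k},\dots,u_2$ in turn from the equations for $r=2k,\dots,2$. This curve stays in $B$ and starts at $z$. At its end, $u_1=z'_1$ and $u_2\le z'_2$, so $\Phi_1\ge\Phi_1(z')>\Phi_1(z)$. Hence $\Phi_1$ has positive derivative somewhere on the curve. At that point
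$$\operatorname{gain}(\Phi_1)>\frac{du_2}{du_1}=\prod_{r\ge2}\frac1{\operatorname{gain}(\Phi_r)},$$
that is, $\hat H_f>1$. So $\hat H_f>1$ on all of $B$.

For $\tau^-$, apply the same argument to the functions $-\hat g_j$ and $-\hat\ell_j$, with the cyclic order of the ports reversed. This inverts the gains and gives $\hat H_g<1$ on $B$.

Finally, take any $\kappa$ in the remaining box. The port coordinates of $z_{p_1}(\kappa),\dots,z_{p_k}(\kappa)$ form a point of $B$. No partial derivative of $\hat f_j$ or $\hat g_j$ vanishes there, so the variables of $c$ are defined at $\xi(\kappa)$. The $j$-th factor of $c$ equals
$$\operatorname{cr}(da_j,db_j;d\hat f_j,d\hat g_j)=\frac{\operatorname{gain}(\hat f_j)}{\operatorname{gain}(\hat g_j)}>0 .$$
The product of the factors is $\hat H_f/\hat H_g>1$. So $\kappa$ does not fail $c$, a contradiction. ∎

## Appendix C. Additional Details for ∃ℝ-completeness: Placing the Objects

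Let $(x,y)$ be a wall point. Choose a Nash curve $\pi$ with $\pi(0)=y$ along which $F(x,\cdot)$ has negative derivative. The equation $F(x',\pi(h(x')))=0$ defines a *pin function* $h$ near $x$, with $h(x)=0$ and with $dh$ a nonzero multiple of $F_x$. For small $\sigma$, an object $x'$ near $x$ is adjacent to $\pi(\sigma)$ if $h(x')>\sigma$, and non-adjacent if $h(x')<\sigma$.

Call $x$ *pinnable* if some $d$ pin functions form a coordinate system at $x$.

**Lemma 4.** *In an irredundant model, the pinnable objects form a dense open set.*

*Proof.* Openness is clear. In a given open set, choose an object with the largest number $r$ of pin functions with independent differentials. Suppose that $r<d$. Complete these functions to Nash coordinates $x_1,\dots,x_d$ on a small box $V$. By maximality, $\partial F/\partial x_d=0$ at every wall point $(x,y)$ with $x\in V$.

Stratify $V\times U$ compatibly with $E$, so that the projection to $V$ has constant rank on each stratum. The strata on which this projection is not a submersion have nowhere dense images. Shrink $V$ to avoid these images. Every stratum of codimension one then has a local equation $F=0$ with $F_y\neq0$. At a point of such a stratum where adjacency differs on the two sides, either $F_x=0$ or we have a wall point. In both cases $\partial F/\partial x_d=0$.

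By Sard's theorem, almost every line in the $x_d$-direction avoids the strata of codimension at least two and crosses those of codimension one transversally. Adjacency is constant along such a line, apart from finitely many points. By Fubini's theorem, for almost every $x\in V$, almost every $x'\in V$ that differs from $x$ only in the last coordinate is a twin of $x$. This contradicts irredundancy. ∎

*Proof of Lemma 3.* Curved wall points form an open subset of a wall, and both projections of a wall to $U$ are submersions. By Lemma 4, some curved wall point has both of its objects pinnable. Use pin functions as coordinates $x_1,\dots,x_d$ and $y_1,\dots,y_d$ around them.

**Two surfaces.** The matrix in the definition of curvature has a nonsingular $3\times3$ submatrix that uses its first row and first column. Indeed, start with the first row and a row with $F_{x_i}\ne0$. These are independent, and we can add a third independent row. Then choose the columns in the same way. After renumbering, the submatrix belongs to $x_1,x_2,y_1,y_2$.

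Let $\Sigma$ and $\Sigma'$ be the surfaces $x_3=\dots=x_d=0$ and $y_3=\dots=y_d=0$. Let $W$ be the wall in $\Sigma\times\Sigma'$, restricted to a neighborhood where the submatrix stays nonsingular. It has dimension $3$. Map $(x,y)\in W$ to the pair consisting of $x$ and the tangent line at $x$ of the curve $F(\cdot,y)=0$ in $\Sigma$. Nonsingularity says that this map is a local diffeomorphism. The same holds with the roles of $x$ and $y$ exchanged.

**Feet and offsets.** Each point of the pattern will get a *foot* in $\Sigma$, and each line a foot in $\Sigma'$. The $d-2$ clonings of the points correspond to the coordinates $x_3,\dots,x_d$.

For the cloning that corresponds to $x_k$, take small positive *offsets* $\sigma_0<\sigma_1<\dots<\sigma_{2L}$. A clone keeps the first two coordinates of its foot, and has $x_k=\sigma_{2i}$ if its index in this cloning is $i$. The $j$-th pin is $\pi(\sigma_{2j-1})$, where $\pi$ is the curve of the pin function $x_k$. We treat the lines in the same way. All prescribed adjacencies between clones and pins then hold.

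We take all offsets, without repetition and in a fixed order, from one sequence that decreases very rapidly. A pair of vertices involves boundedly many offsets. The *type* of the pair records the kinds of the two vertices, the order relations among their offsets, and whether they have the same foot. There are finitely many types.

For each type, let the offsets tend to zero one after another, the smallest first. A semialgebraic condition in one variable is eventually constant, so adjacency has a limit. By (F1), the limit is a semialgebraic condition on the feet. Once finitely many feet are fixed, a sufficiently rapidly decreasing sequence of offsets makes every adjacency equal to its limit.

**A generic base point.** Apart from a point clone and a line clone, a pair of vertices has no foot, one foot, or two distinct feet in the same surface.

With no foot, the limit condition is a constant. With one foot, it is locally constant outside a set of dimension at most $1$ in the surface.

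With two feet, describe them by the first foot, the direction $\omega$ towards the second, and their distance $\rho>0$, all in the coordinates of the surface. The boundary of the limit condition in $\{\rho>0\}$ has dimension at most $3$. So its closure meets $\{\rho=0\}$ in dimension at most $2$. Outside this exceptional set, the condition is constant for all nearby first feet and directions and all small $\rho>0$.

Since $W$ has dimension $3$, the local diffeomorphisms above let us choose $(x^\circ,y^\circ)\in W$, with $x^\circ\ne y^\circ$, that avoids the exceptional sets of all types. For two feet, we require this for both directions of the tangent line of the wall. This choice depends only on the model.

**Placing the feet.** Choose coordinates $(X_1,X_2)$ on $\Sigma$ centered at $x^\circ$, with $X_2=F(x,y^\circ)$. Choose coordinates $(Y_1,Y_2)$ on $\Sigma'$ centered at $y^\circ$, with $Y_2=-F(x^\circ,y)$. Then $F-X_2+Y_2$ contains only mixed terms. By curvature, the coefficient of $X_1Y_1$ is nonzero, and we rescale $Y_1$ to make it $-1$.

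Take a realization of the pattern. Give the point $(\alpha,\beta)$ the foot $(\varepsilon\alpha,\varepsilon^2\beta)$. Give the line with slope $s$ and intercept $h$ the foot $(\varepsilon s,\varepsilon^2h)$. At these feet,
$$F=\varepsilon^2(\beta-s\alpha-h)+O(\varepsilon^3).$$
So for small $\varepsilon$, and then small offsets, a point clone and a line clone are adjacent exactly when the point is above the line.

As $\varepsilon\to0$, the direction from the foot of one point to the foot of another tends to the positive or negative $X_1$-axis, according to the order of their abscissae. This axis is the tangent line of the wall. The same holds for the feet of two lines and the order of their slopes.

Hence every remaining adjacency depends only on the type of the pair and on the linear orders in the pattern. It is given by a finite table that depends only on the model, and the reduction reads it from this table.

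Finally, distinct clones are distinct objects, and each pin has an offset that no other vertex uses. Perturbing these offsets makes the representation injective. ∎
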